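\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jw}{\langle\omega\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}

\title{On the Identifiability and the Exact Rates of Convergence for Kennedy--O'Hagan Calibration of Expensive Computer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kennedy--O'Hagan method places independent Gaussian process priors on a computer code and on its discrepancy from reality. Its calibration parameter is generally regarded as non-identifiable. We show that, when the code and the discrepancy are drawn from these priors, the parameter is identifiable for the standard choices of covariance function. With Gaussian covariances the posterior is consistent, whatever the unknown hyperparameters. With Mat\'ern covariances of smoothness $\mu>1$ for the code and $\nu$ for the discrepancy, and $d$ control variables, it is consistent if $\mu<\nu+d/2$, and no estimator is consistent if $\mu>\nu+d/2$. We then find the rate of contraction given $n$ noisy physical observations and $N$ code runs, with no relation imposed between $n$ and $N$, and prove that no estimator is faster. The rate is typically logarithmic for Gaussian covariances. It is polynomial for Mat\'ern covariances with $\nu\le\mu<\nu+d/2$, where we also prove a Bernstein--von Mises theorem.
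\end{abstract}

\noindent\textbf{Key words.} calibration of parameters, identifiability, Gaussian process emulator, posterior contraction, fixed-domain asymptotics

\noindent\textbf{AMS subject classifications.} 62F15, 62G20, 62M30, 62M40

\section{Introduction}

A computer model of a physical system usually contains parameters that cannot be measured directly. Calibration is the task of inferring them from physical observations and runs of the computer code. The standard statistical treatment is that of Kennedy and O'Hagan \cite{KO}, abbreviated as K-O; see also \cite{Higdon}. The physical response is written as the code output at the true parameter, plus a discrepancy function, plus noise. The code and the discrepancy receive independent Gaussian process priors.

Whether this procedure can learn the true parameter has been debated ever since. A change in the parameter can always be offset by a change in the discrepancy, so the model is usually described as non-identifiable \cite{BO,TW16,TWW}. A recent review \cite{Collins} reports that the two are confounded, and that the prior can continue to govern the posterior however many data are collected. Some examples with good identifiability were found numerically in \cite{Arendt}, and \cite{vanBeek} studies the local geometry of the posterior through its Fisher information. Much other work avoids the question by redefining the parameter or changing the prior \cite{TW15,Plumlee,GuWang}.

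The available asymptotic theory concerns simplified versions of the method. Tuo and Wu \cite{TW16}, for noiseless data, and Tuo, Wang and Wu \cite{TWW}, for noisy data, proved that a frequentist version converges to the minimizer of a reproducing kernel Hilbert space norm of the residual. This minimizer need not be the true parameter. The paper \cite{TWW} lists four features of the K-O method that its analysis leaves out: priors on the unknown parameters, inference through the posterior, estimation of the variances, and emulation of an expensive code. The prediction theory in \cite{TW18} is also restricted to cheap codes, and the emulation bounds in \cite{ST} hold the physical data fixed.

The goal of this work is an asymptotic theory for the posterior with all four features present. We take the K-O model at its word: the code and the discrepancy are drawn from their priors. In this respect our setting differs from that of \cite{TW16,TWW}, where both are fixed functions. We obtain three kinds of results. First, the true parameter is identifiable. This holds for all values of the hyperparameters with the Gaussian covariances used in \cite{KO}, and below a sharp smoothness threshold with Mat\'ern covariances. Second, we determine the contraction rate jointly in the numbers of physical observations and code runs, with lower bounds valid for all estimators. This also determines how many runs are worth making. Third, for known Mat\'ern covariances the posterior is asymptotically normal, and its credible intervals have the right coverage at every interior value of the parameter.

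The closest earlier results concern the slope in a linear spatial regression. Whether generalized least squares is consistent there depends on whether the regressor belongs to the reproducing kernel Hilbert space of the error \cite{WTW,BW}. Datta and Stein \cite{DS} proved that the slope is consistently estimable if the regressor is less than $d/2$ degrees smoother than the error, and not if it is more than $d/2$ degrees smoother. Our Mat\'ern threshold has the same origin, and we follow them in using local differences. In calibration, however, the parameter selects an unknown slice of a random field, and that slice is never observed. For Gaussian covariances we use the known fact that an analytic field is determined by its values on a bounded set, which makes fixed-domain estimation unusually powerful \cite{Stein,LohLam}. We quantify this by polynomial extrapolation, in the spirit of \cite{DT}. To our knowledge, neither consistency nor a rate of contraction has been established before for the K-O posterior with an emulator.

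The rest of the article proceeds as follows. Section \ref{sec:tools} gives background and two general bounds. Section \ref{sec:cal} states the asymptotic theory for the K-O posterior, and Section \ref{sec:ex} illustrates it. Section \ref{sec:disc} discusses its limits. The longer proofs are in Appendix \ref{app}.

\section{Rates for regression on a Gaussian field}\label{sec:tools}

\subsection{Overview}

Let $\Theta\subset\R^p$ be convex and compact with nonempty interior. Suppose we observe a Gaussian field $W:\Theta\to\R^M$ and a vector
\begin{equation}\label{reg}
U=W(\theta_0)+\eta,
\end{equation}
where $\eta$ is unobserved and independent of $W$. In our application, $U$ consists of $M$ linear summaries of the physical data, $W(t)$ consists of the same summaries of the code at parameter $t$, and $\eta$ contains the discrepancy.

Suppose the coordinates of $W$ have unit variance, are nearly uncorrelated, and vary in $t$ on the scale $b$. Suppose those of $\eta$ have mean square $v$. We show that least squares locates $\theta_0$ to within $b\sqrt{v/M}$. The coordinates of $\eta$ may be dependent or even deterministic, and $v$ may be large. The calibration problem thus reduces to finding many nearly uncorrelated summaries on a bounded domain. For Mat\'ern covariances they are found at small scales. For Gaussian covariances they are found outside the domain, by analytic continuation.

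\subsection{Covariance functions and reproducing kernel Hilbert spaces}

Let $\Omega\subset\R^d$ be convex and compact with nonempty interior, and put $D=d+p$. All our fields are stationary, so we may assume that the origin is interior to both $\Omega$ and $\Theta$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, $\mathbf e_l$ for coordinate vectors, and $\|\cdot\|_F$ and $\|\cdot\|_{op}$ for the Frobenius and operator norms. The constants $c,C$ may change from line to line. They may depend on the domains, the hyperparameters and the design constants, but not on the sample sizes or on $\theta_0$.

Denote by $\cN_\Phi$ the reproducing kernel Hilbert space of a covariance function $\Phi$. Given $X=\{x_1,\ldots,x_n\}\subset\Omega$ and $\tau>0$, let $\Sigma_0=\Phi(X,X)+\tau^2I$. The link with kernel ridge regression \cite[proof of Theorem 3.1]{TWW} is the identity
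\begin{equation}\label{krr}
|g|_0^2:=g(X)^T\Sigma_0^{-1}g(X)=\min_f\Big\{\|f\|^2_{\cN_\Phi}+\tau^{-2}\sum_{i=1}^n(g-f)(x_i)^2\Big\}.
\end{equation}

The Mat\'ern correlation $\cM_\nu$ on $\R^k$ has spectral density proportional to $(1+|\omega|^2)^{-\nu-k/2}$. Its space is the Sobolev space $H^{\nu+k/2}(\R^k)$, with an equivalent norm \cite{Wendland}.

For $\alpha\in(0,\infty)^d$, the space $\cN_\alpha$ of the Gaussian correlation $\exp(-\sum_l\alpha_lx_l^2)$ has the orthonormal basis \cite{SHS}
\begin{equation}\label{basis}
\varphi_j(x)=\prod_{l=1}^d\sqrt{(2\alpha_l)^{j_l}/j_l!}\;x_l^{j_l}e^{-\alpha_lx_l^2},\qquad j\in\mathbb N_0^d.
\end{equation}
Comparing spectral densities shows that $\cN_\kappa$ embeds continuously in $\cN_\alpha$ if $\kappa_l\le\alpha_l$ for all $l$.

We also use the following bound on the total variation distance \cite{DMR}:
\begin{equation}\label{tv}
\TV\big(N(m,S),N(m',S')\big)\le C|S^{-1/2}(m-m')|+C\|S^{-1/2}(S'-S)S^{-1/2}\|_F ,
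\end{equation}
where $C$ is an absolute constant.

\subsection{Rates of convergence}

The first proposition gives the rate in (\ref{reg}), with $\epsilon$ in the role of $\sqrt{v/M}$. It allows an approximate minimizer.

\begin{proposition}\label{prop:ls}
Let $0<b\le1$ and $\rho(t,t')=\min\{1,|t-t'|/b\}$. Suppose $W$ is a continuous centered Gaussian field such that, for all $t,t'\in\Theta$,
\begin{equation}\label{cond}
\|\Cov(W(t)-W(t'))\|_{op}\le c_1\rho(t,t')^2,\qquad E|W(t)-W(t')|^2\ge c_2M\rho(t,t')^2 .
\end{equation}
Let $0<\epsilon\le1$, $1\le\lambda\le1/\epsilon$ and $q>p$. For a random point $\hat\theta\in\Theta$, let $A$ be the event that $|\eta|\le\sqrt\lambda M\epsilon$ and $|U-W(\hat\theta)|\le|\eta|+\epsilon$. Then
\[
P\big(A,\ |\hat\theta-\theta_0|>\lambda b\epsilon\big)\le C\Big\{\lambda^{-q/2}+b^{-p}\epsilon^{q/2}+\big(b^{-p}+\log(1/\epsilon)\big)M^{-q/2}\Big\},
\]
where $C$ depends only on $c_1,c_2,q$ and $\Theta$.
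\end{proposition}

The lower bounds come from a standard testing argument.

\begin{proposition}\label{prop:low}
Let $(P_t)_{t\in\Theta}$ be a sequence of experiments indexed by $n$, let $r_n$ be bounded, and let $T_n(\varepsilon)=\sup_{|t-t'|\le\varepsilon r_n}\TV(P_t,P_{t'})$. Suppose $\lim_{\varepsilon\to0}\limsup_nT_n(\varepsilon)=0$. Then for every probability density $\pi$ on $\Theta$ and every estimator $\hat\theta$, possibly randomized,
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\int P_t(|\hat\theta-t|\le\varepsilon r_n)\,\pi(t)\,dt=0 .
\]
\end{proposition}

\begin{proof}
Let $g(t)=P_t(|\hat\theta-t|\le\varepsilon r_n)$, and extend $g$ and $\pi$ by zero. Put $u_j=3j\varepsilon r_n\mathbf e_1$ for $0\le j<k$. The balls of radius $\varepsilon r_n$ around the points $t+u_j$ are disjoint, so $\sum_jg(t+u_j)\le1+kT_n(3k\varepsilon)$ for $t\in\Theta$. Integration against $\pi$ gives
\[
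\int g\pi\le 1/k+T_n(3k\varepsilon)+\max_j\|\pi(\cdot-u_j)-\pi\|_{L_1}.
\]
Let $n\to\infty$, then $\varepsilon\to0$, then $k\to\infty$.
\end{proof}

\section{Calibration of computer models}\label{sec:cal}

\subsection{The Bayesian version of the Kennedy--O'Hagan approach}

Let $y^s(x,t)$ be the code output at control variable $x\in\Omega$ and parameter $t\in\Theta$. The physical data $Y=(y_1,\ldots,y_n)^T$ satisfy
\begin{equation}\label{model}
y_i=\xi(x_i)+e_i,\qquad \xi(x)=y^s(x,\theta_0)+\delta(x).
\end{equation}
The code is known only through $Z=(y^s(z_1),\ldots,y^s(z_N))^T$, at distinct points $z_j=(u_j,t_j)\in\Omega\times\Theta$. Given the hyperparameters, $y^s$ and $\delta$ are centered stationary Gaussian processes with covariance functions $\Psi$ and $\Phi$, the $e_i$ are $N(0,\tau^2)$, and all of these are independent. We consider two families:
\begin{align}
\Psi(x,t)&=a^2\exp\Big(-\sum_l\alpha_lx_l^2-\sum_l\gamma_lt_l^2\Big), &\Phi(x)&=\sigma^2\exp\Big(-\sum_l\beta_lx_l^2\Big);\tag{G}\\
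\Psi(z)&=a^2\cM_\mu(\phi_sz), &\Phi(x)&=\sigma^2\cM_\nu(\phi x).\tag{M}
\end{align}
In (M) the smoothness parameters $\mu>1$ and $\nu>0$ are fixed, and we write $m=\nu+d/2$.

The remaining hyperparameters, including $\tau$, are positive and form a vector $\psi$. It has an arbitrary proper prior. The parameter $\theta_0$ is independent of $\psi$ and has an arbitrary prior density $\pi$. We write $P_t$ for the law given $\theta_0=t$ and $\psi$, and $\PP$ for the joint law of everything. Probability statements refer to $\PP$ unless stated otherwise.

Let $\theta^*$ be a draw from the marginal posterior $\Pi(\cdot\mid Y,Z)$ of the calibration parameter. We write $V_n\asymp_pr_n$ if $V_n/r_n$ is positive with probability tending to one, and both it and its reciprocal are bounded in probability. Thus $|\theta^*-\theta_0|\asymp_pr_n$ means that, for every $\lambda_n\to\infty$,
\[
\Pi\big(r_n/\lambda_n\le|\theta-\theta_0|\le\lambda_nr_n\mid Y,Z\big)\to1\quad\text{in probability.}
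\]

We let $n\to\infty$ and $N=N_n\to\infty$ at arbitrary relative speeds. The designs are deterministic. The fill distance of a design is the largest distance from a point of its domain to the design. The designs are \emph{space-filling} if both fill distances tend to zero. They are \emph{quasi-uniform} if the fill distance and the smallest distance between design points are both of exact order $n^{-1/d}$ for $X$, and both of exact order $N^{-1/D}$ for $\{z_j\}$.

The next lemma, which goes back to the argument of Doob \cite{Doob}, lets us study the posterior through convenient estimators. Let $\mathcal G$ be the completed $\sigma$-field generated by $y^s$ on $\Omega\times\Theta$ and $\xi$ on $\Omega$.

\begin{lemma}\label{lem:doob}
(i) For any statistics $\hat\theta$ and $r$, $\PP(|\theta^*-\theta_0|>2r)\le2\PP(|\hat\theta-\theta_0|>r)$.
(ii) For space-filling designs, every $\mathcal G$-measurable random variable has a consistent estimator.
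\end{lemma}

\begin{proof}
Part (i) follows from the triangle inequality, since $(\theta^*,Y,Z)$ and $(\theta_0,Y,Z)$ have the same law. For (ii), the sample paths are continuous. Hence $y^s(z)$ is estimated consistently by the nearest run, and $\xi(x)$ by averaging $Y$ over a slowly shrinking neighborhood. The claim therefore holds for continuous functions of finitely many such values. These are dense among the $\mathcal G$-measurable variables for convergence in probability, and the claim is preserved under such limits.
\end{proof}

\subsection{Asymptotic theory}

\subsubsection{Identifiability}

\begin{theorem}\label{th:id}
Suppose the designs are space-filling.
\begin{enumerate}
\item[(i)] Under (G), $\theta^*-\theta_0\to0$ in probability.
\item[(ii)] Under (M) with $\mu<\nu+d/2$, $\theta^*-\theta_0\to0$ in probability.
\item[(iii)] Under (M) with $\mu>\nu+d/2$, every estimator $\hat\theta$, even one that uses $\psi$, satisfies
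$\lim_{\varepsilon\to0}\limsup_n\PP(|\hat\theta-\theta_0|\le\varepsilon)=0$.
\end{enumerate}
\end{theorem}

Part (ii) includes the common choice $\mu=\nu$. It also includes discrepancies that are rougher than the code.

\begin{remark}
The usual argument for non-identifiability notes that the pair consisting of $t$ and $\delta+y^s(\cdot,\theta_0)-y^s(\cdot,t)$ explains the data as well as $(\theta_0,\delta)$. But this alternative discrepancy is correlated with the code, and the model says that the two are independent. In cases (i) and (ii) the correlation can be detected with certainty. The assumptions of \cite{TW16,TWW} imply that the differences $y^s(\cdot,t)-y^s(\cdot,t')$ lie in the reproducing kernel Hilbert space of $\Phi$ on $\Omega$. That is the situation of case (iii), so there is no conflict with those papers.
\end{remark}

\subsubsection{Rates for Gaussian covariances}

Here the two sample sizes act only through
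\[
K_n=\min\Big\{\frac{\log n}{\log\log n},\ N^{1/(d+p)}\Big\}.
\]
This is, up to a constant, the order to which the data determine the Taylor expansions of both $\xi$ and $y^s$.

\begin{theorem}\label{th:gauss}
Consider (G) with quasi-uniform designs. Condition on any pattern of signs of the differences $\alpha_l-\beta_l$ that has positive prior probability.
\begin{enumerate}
\item[(i)] If $\alpha_l\le\beta_l$ for all $l$, with equality for exactly $d_0$ indices, then $|\theta^*-\theta_0|\asymp_pK_n^{-(d+d_0)/4}$.
\item[(ii)] If $\alpha_l>\beta_l$ for some $l$, then $-\log|\theta^*-\theta_0|\asymp_pK_n$.
\end{enumerate}
In both cases the lower bound on the error holds for every estimator, even one that uses $\psi$.
\end{theorem}

The posterior is not told which case holds. The theorem covers every value of the hyperparameters, and in none of them is the rate polynomial in $n$.

\subsubsection{Rates for Mat\'ern covariances}

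Define
\begin{equation}\label{rate}
L_n=\min\big\{n^{1/(2\nu+d)},\ N^{1/(d+p)}\big\},\qquad r_n=L_n^{-(1+\nu+d/2-\mu)} .
\end{equation}
Here $1/L_n$ is the finest scale resolved by both experiments.

\begin{theorem}\label{th:matern}
Consider (M) with $\nu\le\mu<\nu+d/2$ and quasi-uniform designs. Suppose $\phi_s$ is known, while $a,\sigma,\phi,\tau$ may be unknown.
\begin{enumerate}
\item[(i)] The posterior satisfies $|\theta^*-\theta_0|\asymp_pr_n$. The lower bound holds for every estimator, even one that uses $\psi$.
\item[(ii)] There is an explicit least squares estimator with $\sup_{t\in\Theta}E_t|\hat\theta-t|^q\le C_qr_n^q$ for all $q>0$ and each $\psi$. This bound remains true if $\delta$ is any fixed function in the H\"older class $C^\nu(\Omega)$.
\end{enumerate}
\end{theorem}

Part (ii) needs neither a prior for $\theta_0$ nor a stochastic model for the discrepancy. When the hyperparameters are known, the posterior itself can be described at each fixed $\theta_0$.

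\begin{theorem}\label{th:bvm}
In the setting of Theorem \ref{th:matern}, suppose $\psi$ is known. Let $\theta_0$ be an interior point of $\Theta$, and let $\pi$ be bounded, and continuous and positive at $\theta_0$. Let $S_n$ and $\mathcal I_n$ be the score and the Fisher information of $(Y,Z)$ at $\theta_0$. Then all eigenvalues of $\mathcal I_n$ have exact order $r_n^{-2}$. Under $P_{\theta_0}$, $\mathcal I_n^{-1/2}S_n$ converges in distribution to $N(0,I)$, and
\[
\TV\Big(\Pi(\cdot\mid Y,Z),\ N\big(\theta_0+\mathcal I_n^{-1}S_n,\ \mathcal I_n^{-1}\big)\Big)\to0\quad\text{in probability.}
\]
\end{theorem}

In particular, equal-tailed credible intervals for the coordinates of $\theta_0$ have asymptotically their nominal coverage under $P_{\theta_0}$.

\section{An example}\label{sec:ex}

Take one control variable and one calibration parameter. The theorems give the following posterior errors. The last column is the order of $N$ at which further code runs stop improving the rate.
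\begin{center}
\begin{tabular}{lll}
\hline
Covariances & Order of the error & Runs needed\\
\hline
Gaussian, $\alpha<\beta$ & $K_n^{-1/4}$ & $(\log n/\log\log n)^2$\\
Gaussian, $\alpha=\beta$ & $K_n^{-1/2}$ & $(\log n/\log\log n)^2$\\
Gaussian, $\alpha>\beta$ & between $e^{-CK_n}$ and $e^{-cK_n}$ & $(\log n/\log\log n)^2$\\
Mat\'ern, $\mu=\nu=3/2$ & $\max\{n^{-3/8},N^{-3/4}\}$ & $n^{1/2}$\\
Mat\'ern, $\mu=\nu=5/2$ & $\max\{n^{-1/4},N^{-3/4}\}$ & $n^{1/3}$\\
Mat\'ern, $\mu=5/2$, $\nu=3/2$ & no consistent estimator & \\
\hline
\end{tabular}
\end{center}
The last pair of covariances becomes identifiable once there are three control variables. For $n=10^6$ we have $K_n<5.3$. The first row therefore suggests why numerical studies with Gaussian covariances see little concentration, although the model is identifiable.

\section{Discussion}\label{sec:disc}

We have shown that the K-O posterior learns the true parameter under the model that defines it, and we have found how fast. The information comes from the assumed independence of the code and the discrepancy, together with the fine structure of the code. Our results concern codes drawn from the prior. They do not say that a given deterministic code behaves like such a draw. If it is much smoother than its prior suggests, the theory of \cite{TW16,TWW} may be the better guide.

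Several questions remain. The boundary case $\mu=\nu+d/2$ is not covered, and we conjecture that consistency there depends on the ratio $a/\sigma$. For Mat\'ern covariances with $\mu<\nu$ or with unknown $\phi_s$, we have proved consistency but not the exact rate. We have also omitted the regression means and the multiplier of $y^s$ that appear in \cite{KO}. Finally, our lower bounds concern quasi-uniform designs, and sequentially chosen runs may do better.

\appendix
\section{Technical proofs}\label{app}

Except where priors are mentioned, we fix $\theta_0$ and $\psi$ and take $n$ large. Bounds in probability for each fixed $\psi$ pass to $\PP$ by dominated convergence.

\begin{proof}[Proof of Proposition \ref{prop:ls}]
We may assume that $\lambda$ exceeds a large constant. Put
\[
\Delta(t)=W(t)-W(\theta_0),\qquad Q(t)=|\Delta(t)|^2-E|\Delta(t)|^2,\qquad G(t)=\langle\eta,\Delta(t)\rangle .
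\]
On $A$ we have
\begin{equation}\label{basic}
|\Delta(\hat\theta)|^2-2G(\hat\theta)\le2\epsilon|\eta|+\epsilon^2\le3\sqrt\lambda M\epsilon^2 .
\end{equation}
Cover $\{t\in\Theta:|t-\theta_0|>\lambda b\epsilon\}$ by sets $T\subset\Theta$ of two kinds, each with a level $u$. The first are the shells $ub<|t-\theta_0|\le2ub$, for $u=2^j\lambda\epsilon\le1$, $j\ge0$. The second are at most $Cb^{-p}$ sets of diameter at most $b$ on which $|t-\theta_0|\ge b$; these have $u=1$. Each $T$ has diameter at most $4ub$, and $u\le\rho(t,\theta_0)\le2u$ on it.

Since $u\ge\lambda\epsilon$, the right side of (\ref{basic}) is at most $c_2Mu^2/3$. Also $E|\Delta(t)|^2\ge c_2Mu^2$ on $T$. So if $A$ holds and $\hat\theta\in T$, then
\begin{equation}\label{alt}
\sup_T|Q|\ge c_2Mu^2/3\quad\text{or}\quad\sup_T|G|\ge c_2Mu^2/6 .
\end{equation}

For jointly Gaussian centered vectors in $\R^M$, $\Var\langle V,V'\rangle\le2M\|\Cov V\|_{op}\|\Cov V'\|_{op}$. All moments of a centered Gaussian quadratic form are bounded in terms of its variance. Taking $V=\Delta(t)-\Delta(t')$ and $V'=\Delta(t)+\Delta(t')$, we find for $t,t'\in T$ that
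\[
\|Q(t)-Q(t')\|_{L_q}\le C\sqrt M\,u|t-t'|/b,\qquad\text{and similarly}\quad\|Q(t)\|_{L_q}\le C\sqrt Mu^2 .
\]
Given $\eta$, the process $G$ is Gaussian, with $\|G(t)-G(t')\|_{L_q}\le C|\eta||t-t'|/b$ and $\|G(t)\|_{L_q}\le C|\eta|u$.

For $q>p$, chaining \cite[Corollary 2.2.5]{VW} bounds the $L_q$ norm of the oscillation over $T$ by $C$ times the diameter of $T$ times the Lipschitz constant in $L_q$. Hence $\|\sup_T|Q|\|_{L_q}\le C\sqrt Mu^2$ and, given $\eta$, $\|\sup_T|G|\|_{L_q}\le C|\eta|u$. By Markov's inequality, (\ref{alt}) and $|\eta|\le\sqrt\lambda M\epsilon$ hold together with probability at most $C\{M^{-q/2}+(\sqrt\lambda\epsilon/u)^q\}$. Sum over $T$, using $\sqrt\lambda\epsilon\le\sqrt\epsilon$ for the sets of the second kind.
\end{proof}

\medskip
We record some facts about (M). Put $\jw=(\phi_s^2+|\omega|^2)^{1/2}$ for $\omega\in\R^d$. The spectral density of $y^s$ is proportional to $(\jw^2+|\varpi|^2)^{-\mu-D/2}$, where $\varpi$ is dual to $t$. Integrating out $\varpi$, the Fourier transform of $\Psi(\cdot,t)$ is
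\begin{equation}\label{slice}
ca^2\jw^{-2\mu-d}\cM_{\mu+d/2}(\jw t).
\end{equation}
Since $1-\cM_{\mu+d/2}(t)\asymp\min\{1,|t|^2\}$, the field $y^s(\cdot,t)-y^s(\cdot,t')$ has spectral density
\begin{equation}\label{incr}
f_{t,t'}(\omega)\asymp a^2\jw^{-2\mu-d}\min\{1,\jw^2|t-t'|^2\}.
\end{equation}
Next, apply (\ref{krr}) to the real and imaginary parts of $e^{\ii\omega\cdot x}$. Take for $f$ either zero or the function itself times a fixed smooth cutoff equal to one on $\Omega$. This shows that a centered stationary field $g$ with spectral density $f_g$ satisfies
\begin{equation}\label{trace}
E|g|_0^2\le C\int\min\{\jw^{2m},n\}f_g(\omega)\,d\omega .
\end{equation}
Finally, write $\hat y=E[y^s\mid Z]$ for the kriging predictor. It depends on $\psi$ only through $\phi_s$.

\begin{lemma}\label{lem:filter}
Let $y^s$ be as in (M), with $\nu\le\mu<m$. Let $\delta$ be either an independent centered stationary Gaussian field with spectral density at most $C\jw^{-2\nu-d}$, or a fixed function in $C^\nu(\Omega)$. Suppose $X$ is quasi-uniform, $b\to0$ and $b\ge n^{-1/(2m)}$. Suppose the code design has fill distance $h\le b/C_0$, for a large constant $C_0$ that does not depend on $a,\tau$ or $\delta$. There is a linear map $\Lambda$, depending only on $X$, $b$ and $\mu$, such that any minimizer $\hat\theta$ of $|\Lambda(Y)-\Lambda(\hat y(X,t))|$ over $\Theta$ satisfies
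\[
E_{\theta_0}|\hat\theta-\theta_0|^q\le C_q\,b^{q(1+m-\mu)}\qquad\text{for all }q>0 .
\]
The same holds with $Y$ and $\hat y$ replaced by $\xi(X)$ and $y^s$.
\end{lemma}

\begin{proof}
\emph{Step 1: the filters.} Take $M\asymp b^{-d}$ disjoint cubes $Q_i\subset\Omega$ of side $b$, with centers $\bar x_i$, and an integer $J>\mu+d/2$. Fit a polynomial of degree $J$ in $(x-\bar x_i)/b$ to the values of $g$ on $X\cap Q_i$ by least squares. Let $\Lambda_i(g)$ be the coefficient of the $J$th power of the first variable.

Since $b\gg n^{-1/d}$, a comparison with Riemann sums shows that the Gram matrix of this fit has eigenvalues of order $nb^d$. Hence $\Lambda_i(g)=\sum_{x\in X\cap Q_i}w_xg(x)$ with
\[
\sum|w_x|\le C,\qquad\sum w_x^2\le C/(nb^d).
\]
Also, $\Lambda_i$ annihilates polynomials of degree less than $J$, and
\[
\Lambda_i(e^{\ii\omega\cdot(x-\bar x_i)})=(\ii b\omega_1)^J/J!+O(|b\omega|^{J+1}).
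\]
The modulus of this symbol is bounded below on the ball $|b\omega-2\varepsilon_0\mathbf e_1|\le\varepsilon_0$, for a small fixed $\varepsilon_0$. Integrating (\ref{incr}) over that ball gives
\begin{equation}\label{lowvar}
\Var\Lambda_i\big(y^s(\cdot,t)-y^s(\cdot,t')\big)\ge ca^2b^{2\mu}\rho(t,t')^2 .
\end{equation}

For $0<\varsigma\le\mu$, the Sobolev embedding and the fractional Bramble--Hilbert lemma \cite{DuS} give $|\Lambda_i(g)|\le Cb^\varsigma|g|_{H^{\varsigma+d/2}(Q_i)}$. The squared seminorms over disjoint cubes sum to at most $C\|g\|^2_{H^{\varsigma+d/2}(\R^d)}$. By duality, a stationary field $g$ with spectral density at most $A\jw^{-2\varsigma-d}$ therefore satisfies
\begin{equation}\label{opvar}
\|\Cov\Lambda(g)\|_{op}\le CAb^{2\varsigma}.
\end{equation}

\emph{Step 2: verification of (\ref{cond}).} Put $W(t)=b^{-\mu}\Lambda(\hat y(\cdot,t))$. Apply (\ref{opvar}) to (\ref{incr}) with $\varsigma=\mu$ and with $\varsigma=\mu-1$. Taking a conditional expectation reduces a covariance matrix, so the first inequality in (\ref{cond}) follows.

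A function $g\in H^{\mu+D/2}$ that vanishes on the code design satisfies $|g|\le Ch^\mu\|g\|$ and $|\nabla g|\le Ch^{\mu-1}\|g\|$ on $\Omega\times\Theta$, where $\|g\|$ is its Sobolev norm \cite[Theorem 4.1]{ALT}. By duality, the residual $y^\circ=y^s-\hat y$ has variance at most $Ca^2h^{2\mu}$, and its first derivatives have variance at most $Ca^2h^{2\mu-2}$. As $\Theta$ is convex,
\[
\Var\Lambda_i\big(y^\circ(\cdot,t)-y^\circ(\cdot,t')\big)\le Ca^2(h/b)^{2\mu-2}b^{2\mu}\rho(t,t')^2 .
\]
For large $C_0$ this is at most half the bound in (\ref{lowvar}). Since $y^\circ$ and $\hat y$ are independent, the second inequality in (\ref{cond}) follows.

\emph{Step 3: the error.} The vector $U=b^{-\mu}\Lambda(Y)$ satisfies (\ref{reg}) with $\eta=b^{-\mu}\Lambda(y^\circ(\cdot,\theta_0)+\delta+e)$, which is independent of $Z$. We have $E\Lambda_i(\delta)^2\le Cb^{2\nu}$, by (\ref{opvar}) or by Taylor's theorem. Thus
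\[
E\eta_i^2\le Cb^{-2\mu}\{h^{2\mu}+b^{2\nu}+(nb^d)^{-1}\}\le Cb^{2\nu-2\mu}.
\]
Take $\epsilon=b^{m-\mu}$, so that $E|\eta|^2\le CM^2\epsilon^2$. As $\eta$ is Gaussian, $P(|\eta|>\sqrt\lambda M\epsilon)\le C_q\lambda^{-q}$ for every $q$. Both $\epsilon$ and $1/M$ are of the order of positive powers of $b$. Proposition \ref{prop:ls}, with a sufficiently large exponent, now gives for every $q$
\[
P(|\hat\theta-\theta_0|>\lambda b\epsilon)\le C_q(\lambda^{-q}+b^q),\qquad1\le\lambda\le1/\epsilon .
\]
Since $\Theta$ is bounded, the moment bounds follow. The last assertion is the same argument with $y^\circ=0$ and $e=0$.
\end{proof}

\medskip
Under (G) we use the expansion
\begin{equation}\label{series}
y^s(x,t)=\sum_j\varphi_j(x)w_j(t),
\end{equation}
where the $w_j$ are independent Gaussian processes with covariance $\Psi(0,t-t')$. Expanding also in $t$ shows that $y^s$ extends almost surely to an entire function, with
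\begin{equation}\label{complex}
E\big[y^s(z)\overline{y^s(z')}\big]=\Psi(z-\bar z'),\qquad z,z'\in\C^D .
\end{equation}
The same holds for $\delta$ and $\Phi$.

\begin{proof}[Proof of Theorem \ref{th:id}]
By Lemma \ref{lem:doob}, parts (i) and (ii) follow if $\theta_0$ is $\mathcal G$-measurable.

(i) By analyticity, the values of $y^s$ on $\R^D$ and of $\xi$ on $\R^d$ are $\mathcal G$-measurable. Average $\xi(x)y^s(x,t)$ over $x\in\{1,\ldots,k\}^d$. Given $(\theta_0,\psi)$, the terms are stationary with summable covariances. So the average converges in probability to $\Psi(0,t-\theta_0)$ as $k\to\infty$. This function of $t$ has $\theta_0$ as its unique maximizer. Averages of $y^s(x,0)y^s(x+u,0)$ and $\xi(x)\xi(x+u)$ likewise recover $\Psi(u,0)$ and $\Psi(u,0)+\Phi(u)$. Hence $\theta_0$, $\alpha$ and $\beta$ are all $\mathcal G$-measurable.

(ii) Apply the last assertion of Lemma \ref{lem:filter} on a sequence of grids, with $\nu$ replaced by $\min\{\nu,\mu\}$. The estimators are $\mathcal G$-measurable, do not involve $\psi$, and converge in probability to $\theta_0$.

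(iii) Reveal the whole of $y^s$, which can only increase the total variation distance. The Kullback--Leibler divergence between the parameters $t$ and $t'$ is then $\frac12E|y^s(\cdot,t)-y^s(\cdot,t')|_0^2$. By (\ref{incr}) and (\ref{trace}), this is at most
\[
C\int\jw^{2m-2\mu-d}\min\{1,\jw^2|t-t'|^2\}\,d\omega .
\]
The bound is free of $n$, and tends to zero with $|t-t'|$ because $\mu>m$. Apply Pinsker's inequality and Proposition \ref{prop:low} with $r_n=1$.
\end{proof}

\medskip
The proof of Theorem \ref{th:gauss} uses two facts about a polynomial $P$ of total degree $J\ge1$ and a fixed cube $Q$ centered at the origin.
\begin{enumerate}
\item[(P1)] The coefficients of $P$ are at most $C^J\sup_Q|P|$. Hence $|P(z)|\le(CR)^J\sup_Q|P|$ for complex $z$ with $|z|_\infty\le R$ and $R\ge1$. This follows from the Bernstein--Walsh inequality in each variable and Cauchy's estimate on the unit polydisc.
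\item[(P2)] Divide each side of $Q$ into $C_1J$ equal parts, where the integer $C_1$ depends only on the dimension. If a set $V\subset Q$ meets every subcube, then $\sup_Q|P|\le C^J\sup_V|P|$. This is the Madych--Nelson lemma \cite[Proposition 11.20]{Wendland}.
\end{enumerate}

\begin{lemma}\label{lem:extra}
Consider (G) with quasi-uniform designs, and let $B$ be a bounded set of hyperparameters. There are integers $J\asymp K_n$, radii $R\asymp\sqrt{K_n}$, and polynomials $\tilde\xi,\tilde y$ computed from the data, such that for all $\psi\in B$ and $\theta_0\in\Theta$,
\[
E_{\theta_0}\sup\Big\{|\tilde\xi(x)-\xi(x)|+|\tilde y(x,t)-y^s(x,t)|:\ x\in\C^d,\ |x|_\infty\le R,\ t\in\Theta\Big\}\le Ce^{-J}.
\]
\end{lemma}

\begin{proof}
Let $g$ be $\xi$ or $y^s$, and let $g_J$ be its Taylor polynomial of total degree $J$. By (\ref{complex}), $E|g(z)|^2\le Ce^{C|z|^2}$. Cauchy's formula on the torus of radius $\sqrt J$ shows that each Taylor coefficient of order $k$ has $L_2$ norm at most $C^JJ^{-k/2}$. Summing over $k>J$ gives
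\begin{equation}\label{taylor}
E\sup_{|z|_\infty\le R}|g-g_J|\le(CR/\sqrt J)^J,\qquad1\le R\le\sqrt J/2 .
\end{equation}

Take $J=\lfloor cK_n\rfloor$ with $c\le1/4$ small. Subdivide a cube $Q\subset\Omega\cap[-1,1]^d$ as in (P2). The interior of each subcube contains at least $cn/J^d$ points of $X$. Let $\operatorname{av}_i$ denote the average over these points for the $i$th subcube. Let $\tilde\xi$ minimize $\max_i|\operatorname{av}_i(Y-P)|$ over real polynomials $P$ of degree at most $J$.

The average of a real polynomial over points of a subcube equals its value at some point of that subcube. So (P2) gives
\[
\sup_Q|\tilde\xi-\xi_J|\le C^J\max_i|\operatorname{av}_i(\tilde\xi-\xi_J)|\le2C^J\Big(\sup_Q|\xi-\xi_J|+\max_i|\operatorname{av}_ie|\Big).
\]
By (P1) and (\ref{taylor}),
\[
E\sup_{|x|_\infty\le R}|\tilde\xi-\xi|\le(CR/\sqrt J)^J+(CR)^JJ^{3d/2}n^{-1/2}.
\]
Take $R=c'\sqrt J$ with $c'$ small. The first term is then at most $e^{-J}$. In the second, $(CR)^J\le J^{J/2}\le n^{1/8}$, so that term is at most $n^{-1/4}\le e^{-J}$.

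Construct $\tilde y$ in the same way from $Z$, in dimension $D$. There is no noise term, and every subcube contains a run because $J\le cN^{1/D}$. Finally, $\Theta\subset[-R,R]^p$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}: upper bounds]
The sign pattern of $\alpha-\beta$ is $\mathcal G$-measurable, by the proof of Theorem \ref{th:id}(i). By Lemma \ref{lem:doob}(ii), it can be estimated correctly with probability tending to one. Choose a bounded set $B$, of prior probability arbitrarily close to one, on which the nonzero differences $|\alpha_l-\beta_l|$ are bounded away from zero. In Lemma \ref{lem:doob}(i) the radius $r$ may depend on the estimated pattern. It is therefore enough to construct an estimator with the stated rate for $\psi\in B$ when the pattern is known.

For $x\in\C^d$, put $\chi(x)=\exp\{-2\sum_l\alpha_l(\operatorname{Im}x_l)^2\}$. By (\ref{complex}),
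\begin{align}
\chi(x)\chi(x')\big|E[y^s(x,t)\overline{y^s(x',t)}]\big|&=a^2\exp\Big(-\sum_l\alpha_l|x_l-x_l'|^2\Big),\label{herm}\\
\chi(x)^2E|\delta(x)|^2&=\sigma^2\exp\Big(-4\sum_l(\alpha_l-\beta_l)(\operatorname{Im}x_l)^2\Big).\label{noise}
\end{align}
Let $\Xi$ be a set of $M$ points of $\C^d$ with $|x|_\infty\le R$ and mutual distances at least one. Define $U$, $W(t)$ and $\eta$ as the values of $\chi\xi$, $\chi y^s(\cdot,t)$ and $\chi\delta$ on $\Xi$, and identify $\C^M$ with $\R^{2M}$. Then (\ref{reg}) holds.

The Hermitian covariance matrix of $W(t)-W(t')$ is that of $W(t)$ times $2\{1-\Psi(0,t-t')/a^2\}$. This factor is of exact order $\min\{1,|t-t'|^2\}$. By (\ref{herm}), the latter matrix has diagonal $a^2$ and bounded absolute row sums. Its norm bounds that of the real covariance matrix. So (\ref{cond}) holds with $b=1$.

Let $\hat\theta$ minimize $\sum_{x\in\Xi}\chi(x)^2|\tilde\xi(x)-\tilde y(x,t)|^2$. By Lemma \ref{lem:extra},
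\begin{equation}\label{approx}
|U-W(\hat\theta)|\le|\eta|+O_p(\sqrt Me^{-J}).
\end{equation}

\emph{Case (ii).} Let $\alpha_l>\beta_l$, and take $\Xi=\{u+\ii(R/2)\mathbf e_l:u\in\mathbb Z^d,\ |u|_\infty\le R/2\}$. Then $M\asymp K_n^{d/2}$. The weight $\chi$ is constant on $\Xi$, so $\hat\theta$ does not depend on $\alpha$. Put $v=\max\{e^{-J},e^{-(\alpha_l-\beta_l)R^2}\}$ and $\epsilon=\sqrt{v/M}$. By (\ref{noise}), $E|\eta|^2\le CM^2\epsilon^2$, and the remainder in (\ref{approx}) is $o_p(\epsilon)$. Since $\log(1/\epsilon)\le CK_n$, Proposition \ref{prop:ls} with large $q$ gives $|\hat\theta-\theta_0|=O_p(\epsilon)=O_p(e^{-cK_n})$.

\emph{Case (i).} Let $\Xi$ consist of all $x\in(\mathbb Z+\ii\mathbb Z)^d$ with $|x|_\infty\le R$ such that $x_l$ is real whenever $\alpha_l\ne\beta_l$. Then $M\asymp K_n^{(d+d_0)/2}$, and (\ref{noise}) equals $\sigma^2$ on $\Xi$. Proposition \ref{prop:ls} with $\epsilon=M^{-1/2}$ gives the stated rate.

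If $d_0>0$, the weight $\chi$ involves the unknown $\alpha$. Replace $\alpha_l$ by $(2R^2)^{-1}\log|\tilde y(\ii R\mathbf e_l,0)|$, rounded to a multiple of $1/K_n$. The variable $e^{-2\alpha_lR^2}y^s(\ii R\mathbf e_l,0)$ is complex Gaussian with second moment $a^2$, so the logarithm of its modulus is $O_p(1)$. Hence the estimate of $\alpha_l$ has error $O_p(1/K_n)$. With probability arbitrarily close to one, the estimated weight is therefore one of boundedly many deterministic weights, each within a bounded factor of $\chi$ on $\Xi$. The argument above applies to each of them, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}: lower bounds]
Let $J=\lceil C_*K_n\rceil$, with $C_*$ a large constant. Split (\ref{series}) as $y^s=y_\le+y_>$, according to whether $|j|_\infty\le J$. The numbers $\varphi_j(x)^2$ are products of Poisson probabilities with bounded means, so
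\begin{equation}\label{tail}
\sup_{\Omega\times\Theta}Ey_>^2\le(C/J)^J .
\end{equation}
Let $Q_t$ be the law of $(y_\le,Y)$ when $\theta_0=t$. We first show that, uniformly in $t,t'\in\Theta$,
\begin{equation}\label{reduce}
\TV(P_t,P_{t'})\le\TV(Q_t,Q_{t'})+o(1).
\end{equation}
Put $\kappa_l=\min\{\alpha_l,\beta_l\}$.

\emph{Step 1: (\ref{reduce}) when $K_n=\log n/\log\log n$.} In $Y$, replace $y_>$ by an independent copy, and call the result $Y'$. For $C_*\ge2$, (\ref{tail}) gives $E|Y-Y'|^2\to0$. Conditioning on everything except the noise $e$ shows that the laws of $(Y,Z)$ and $(Y',Z)$ are $o(1)$ apart. The pair $(Y',Z)$ is obtained from $(y_\le,Y')$ by a randomization that does not involve $t$, and $(y_\le,Y')$ has law $Q_t$. This proves (\ref{reduce}).

\emph{Step 2: (\ref{reduce}) when $K_n=N^{1/D}$.} Write $K=K_n$. We claim that
\begin{equation}\label{mineig}
S:=\Cov(Z\mid Y)\succeq e^{-CK\log K}I,
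\end{equation}
with $C$ independent of $C_*$. Let $T_\ell$ be the Chebyshev polynomial of odd degree $\ell$, and put
\[
p_j(z)=\{T_\ell(\varrho)/(\ell\varrho)\}^{2D},\qquad\varrho=|z-z_j|/\operatorname{diam}(\Omega\times\Theta).
\]
This is a polynomial in $z$ of degree at most $2D\ell$. It satisfies $p_j(z_j)=1$ and $0\le p_j\le\min\{1,(\ell\varrho)^{-2D}\}$ on $\Omega\times\Theta$. The points $z_j$ are $c/K$ apart, so for a suitable $\ell\asymp K$ we have $\sum_{i\ne j}p_j(z_i)\le1/2$. The symmetric matrix $(p_j(z_i))$ then has an inverse of norm at most two.

Given a unit vector $w\in\R^N$, we can therefore find
\[
f(x,t)=P(x,t)\exp\Big(-\sum_l\kappa_lx_l^2-\sum_l\gamma_lt_l^2\Big),\qquad f(z_j)=w_j,
\]
where $P$ has degree at most $CK$ and $|P|\le C\sqrt N$ on $\Omega\times\Theta$. By (P1), (\ref{basis}) and the embeddings noted after it,
\[
\|f\|^2_{\cN_\Psi}+\|f(\cdot,t)\|^2_{\cN_\Phi}\le e^{CK\log K}.
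\]
Shifting $(y^s,\delta)$ by $(f,-f(\cdot,t))$ leaves $Y$ unchanged under $P_t$ and increases $w^TZ$ by one. By the Cauchy--Schwarz inequality in $\cN_\Psi\times\cN_\Phi$, we get $\Var(w^TZ-u^TY)\ge e^{-CK\log K}$ for every $u\in\R^n$. This proves (\ref{mineig}).

Let $Z_\le$ and $Z_>$ be the values of $y_\le$ and $y_>$ on the code design. For large $C_*$, (\ref{tail}) and (\ref{mineig}) give $\varepsilon_n^2:=E|S^{-1/2}Z_>|^2\to0$. Given $Y$, both $Z$ and $Z_\le$ are Gaussian. After standardization by $S^{-1/2}$, their conditional means differ by at most $\varepsilon_n$ in $L_2$. Their conditional covariances differ by at most $2\varepsilon_n+\varepsilon_n^2$ in Frobenius norm. By (\ref{tv}), the laws of $(Y,Z)$ and $(Y,Z_\le)$ are $o(1)$ apart. The second pair is a function of $(y_\le,Y)$, which proves (\ref{reduce}).

\emph{Step 3: the reduced experiment.} Under $Q_t$ and given $y_\le$, the vector $Y$ is Gaussian with mean $y_\le(X,t)$ and covariance
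\[
\Sigma_*=\Sigma_0+a^2\sum_{|j|_\infty>J}\varphi_j(X)\varphi_j(X)^T,
\]
which does not depend on $t$. Pinsker's inequality gives
\begin{equation}\label{info}
\TV(Q_t,Q_{t'})^2\le C|t-t'|^2I_n,\qquad I_n=\sum_{|j|_\infty\le J}\varphi_j(X)^T\Sigma_*^{-1}\varphi_j(X).
\end{equation}

In case (i), (\ref{krr}) gives $I_n\le\sum_{|j|_\infty\le J}\|\varphi_j\|^2_{\cN_\Phi}$. Let $h_k$ be the orthonormal Hermite functions. Computing the norms by Fourier transformation, this sum equals
\[
\sigma^{-2}\prod_{l=1}^d\sqrt{\beta_l/\alpha_l}\int_\R\sum_{k=0}^Jh_k(u)^2\,e^{-(1-\alpha_l/\beta_l)u^2}\,du .
\]
If $\alpha_l=\beta_l$, the integral is $J+1$. Otherwise use Mehler's bound $\sum_k\varrho^kh_k(u)^2\le C(1-\varrho^2)^{-1/2}$ with $\varrho=1-1/J$. It shows that the integral is at most $C\sqrt J$. Thus $I_n\le CK_n^{(d+d_0)/2}$.

In case (ii), fix $|j|_\infty\le J$ and put $g_j=\varphi_j\exp(\sum_l\kappa_lx_l^2)$. Let $f_j$ be $\exp(-\sum_l\kappa_lx_l^2)$ times the part of the Taylor series of $g_j$ with exponents $|i|_\infty\le J$. On $\C^d$ we have $|g_j(x)|\le e^{C|x|^2}$, uniformly in $j$. So Cauchy's estimate bounds the coefficient of $x^i$ by $C^JJ^{-(i_1+\cdots+i_d)/2}$. Since $i_l!\le J^{i_l}$, the basis (\ref{basis}) for $\cN_\kappa$ gives $\|f_j\|_{\cN_\kappa}\le C^J$.

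The function $\varphi_j-f_j$ thus has norm at most $C^J$ in $\cN_\alpha$. Its Taylor coefficients with $|i|_\infty\le J$ vanish, so it lies in the closed span of the $\varphi_i$ with $|i|_\infty>J$. It follows that
\[
\varphi_j(X)^T\Sigma_*^{-1}\varphi_j(X)\le\|f_j\|^2_{\cN_\Phi}+a^{-2}\|\varphi_j-f_j\|^2_{\cN_\alpha}\le C^J,
\]
and hence $I_n\le e^{CK_n}$.

By (\ref{reduce}) and (\ref{info}), Proposition \ref{prop:low} applies with the rates $K_n^{-(d+d_0)/4}$ and $e^{-CK_n}$, respectively. It applies in particular to $\theta^*$, which is a randomized estimator.
\end{proof}

\medskip
We return to (M). Let $\Sigma_t$ be the covariance matrix of $(Y,Z)$ under $P_t$. A dot denotes any one first-order partial derivative in $t$.

\begin{lemma}\label{lem:info}
In the setting of Theorem \ref{th:matern}, put $B(t',t)=r_n\Sigma_t^{-1/2}\dot\Sigma_{t'}\Sigma_t^{-1/2}$. Uniformly in $t,t'\in\Theta$, we have $\|B(t',t)\|_F\le C$ and $\|B(t',t)\|_{op}\to0$. For each fixed $\lambda$, $\|B(t',t)-B(t,t)\|_F\to0$ uniformly over $|t-t'|\le\lambda r_n$.
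\end{lemma}

\begin{proof}
Write $\Sigma_Z=\Cov Z$ and $L=L_n$. Since $\mu\ge\nu$, comparing spectral densities gives $\Cov y^s(X,t)\preceq C\Sigma_0$. Together with
\[
\Var(u^TY+w^TZ)=\Var(u^Ty^s(X,t)+w^TZ)+u^T\Sigma_0u,
\]
this yields $\Sigma_t\succeq c\operatorname{diag}(\Sigma_0,\Sigma_Z)$. By stationarity, only the off-diagonal blocks of $\Sigma_t$ depend on $t$. It therefore suffices to prove the three assertions for $r_nH(t')$, where
\[
H(t)=\Sigma_0^{-1/2}\Cov(\dot y^s(X,t),Z)\,\Sigma_Z^{-1/2}.
\]
Note that $HH^T$ is the covariance matrix of $\Sigma_0^{-1/2}E[\dot y^s(X,t)\mid Z]$. It is dominated by the covariance matrix of $\Sigma_0^{-1/2}\dot y^s(X,t)$. The same is true for increments in $t$ and for frequency components.

Fix $A\ge1$. Split $y^s$ according to whether its frequency in $x$ satisfies $|\omega|\le AL$, and write $H=H_{\rm lo}+H_{\rm hi}$ accordingly.

\emph{Low frequencies.} The field $\dot y^s(\cdot,t)$ has spectral density $C\jw^{2-2\mu-d}$. The field $\dot y^s(\cdot,t)-\dot y^s(\cdot,t')$ has spectral density at most $C|t-t'|\jw^{3-2\mu-d}$; here we use $|e^{\ii u}-1|^2\le2|u|$ and $2\mu+d>3$. By (\ref{trace}),
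\[
r_n\|H_{\rm lo}(t)\|_F\le CA^{1+m-\mu},\qquad r_n\|H_{\rm lo}(t)-H_{\rm lo}(t')\|_F\le CA^{1+m-\mu}(AL|t-t'|)^{1/2}.
\]
Comparing the first spectral density with that of $\delta$ on $|\omega|\le AL$ gives
\[
r_n\|H_{\rm lo}(t)\|_{op}\le Cr_n(AL)^{\max\{0,1+\nu-\mu\}},
\]
which tends to zero for fixed $A$.

\emph{High frequencies.} We claim that
\begin{equation}\label{high}
r_n^2\|H_{\rm hi}(t)\|_F^2\le CA^{2-2\mu}.
\end{equation}
If $L=n^{1/(2m)}$, then (\ref{trace}) gives $\|H_{\rm hi}\|_F^2\le Cn(AL)^{2-2\mu}$, which is (\ref{high}).

Suppose $L=N^{1/D}$. Write $\hat y=\sum_jc_j\Psi(\cdot-z_j)$, where the vector $(c_j)$ has covariance $\Sigma_Z^{-1}$. The smallest eigenvalue of $\Sigma_Z$ is at least a constant times the $2\mu$th power of the separation distance \cite[Theorem 12.3]{Wendland}. Hence $\Sigma_Z^{-1}\preceq CL^{2\mu}I$. Now use $|g|_0\le C\|g\|_{H^m(\R^d)}$, formula (\ref{slice}), and $|\nabla\cM_{\mu+d/2}(u)|^2\le Ce^{-|u|}$. We obtain
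\begin{align*}
\|H_{\rm hi}(t)\|_F^2&\le CL^{2\mu}\sum_j\int_{|\omega|>AL}\jw^{2m+2-4\mu-2d}e^{-L|t-t_j|}\,d\omega\\
&\le CL^{2\mu}(AL)^{2\nu+2-4\mu}\sum_je^{-L|t-t_j|}.
\end{align*}
By separation, at most $CL^dk^p$ runs have $|t-t_j|\le k/L$. So the last sum is at most $CL^d$. As $2\nu+2-4\mu\le2-2\mu$, this proves (\ref{high}).

Taking $A=1$ gives the first assertion. For the other two, note that $Lr_n\to0$, and let first $n$ and then $A$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:matern}]
Part (ii) is Lemma \ref{lem:filter} with $b=C_1/L_n$, for a large constant $C_1$. The estimator does not involve $a,\sigma,\phi$ or $\tau$, so Lemma \ref{lem:doob}(i) gives the upper bound in (i). Integrating the first bound of Lemma \ref{lem:info} along a segment and using (\ref{tv}) gives $\TV(P_t,P_{t'})\le C|t-t'|/r_n$. The lower bound follows from Proposition \ref{prop:low}.
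\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bvm}]
We follow Le Cam's testing argument; see \cite[Chapter 10]{vdV}. Let $B_l$ be the matrix $B(\theta_0,\theta_0)$ for the $l$th partial derivative. Let $G$ be the data vector multiplied by $\Sigma_{\theta_0}^{-1/2}$, which is standard normal under $P_{\theta_0}$. Then $V=r_nS_n$ and $F=r_n^2\mathcal I_n$ have entries
\[
V_l=\tfrac12(G^TB_lG-\tr B_l),\qquad F_{ll'}=\tfrac12\tr(B_lB_{l'}).
\]
By Lemma \ref{lem:info}, $F$ is bounded. It suffices to argue along subsequences on which $F\to F_\infty$. Since $\|B_l\|_{op}\to0$, the vector $V$ converges in distribution to $N(0,F_\infty)$, and $Ee^{u^TV}$ is eventually bounded for each $u$.

Let $\mathcal L(u)$ be the likelihood ratio of $\theta_0+r_nu$ to $\theta_0$, and put
\[
A_u=\Sigma_{\theta_0}^{-1/2}(\Sigma_{\theta_0+r_nu}-\Sigma_{\theta_0})\Sigma_{\theta_0}^{-1/2}.
\]
For fixed $u$, Lemma \ref{lem:info} gives $\|A_u-\sum_lu_lB_l\|_F\to0$ and $\|A_u\|_{op}\to0$. Hence
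\begin{align*}
\log\mathcal L(u)&=-\tfrac12\log\det(I+A_u)+\tfrac12G^T\{I-(I+A_u)^{-1}\}G\\
&=\tfrac12(G^TA_uG-\tr A_u)-\tfrac14\tr A_u^2+o_p(1)=\log\mathcal L_0(u)+o_p(1),
\end{align*}
where $\mathcal L_0(u)=\exp(u^TV-u^TFu/2)$. Both $\mathcal L(u)$ and $\mathcal L_0(u)$ are nonnegative, converge in distribution to a variable of mean one, and have means tending to one. They are therefore uniformly integrable, and $E|\mathcal L(u)-\mathcal L_0(u)|\to0$. By dominated convergence, for each $\lambda$,
\begin{equation}\label{local}
\int_{|u|\le\lambda}|\mathcal L(u)-\mathcal L_0(u)|\,du\to0\quad\text{in probability.}
\end{equation}

The matrix $F_\infty$ is nonsingular. Otherwise, for a null vector $u$ of any length, $\mathcal L(u)\to1$ and $\TV(P_{\theta_0},P_{\theta_0+r_nu})\to0$. This would contradict Theorem \ref{th:matern}(ii). The claims about $\mathcal I_n$ and $S_n$ follow.

Finally, let $\hat\theta$ be the estimator of Theorem \ref{th:matern}(ii), and let $E_\lambda=\{|\hat\theta-\theta_0|\le\lambda r_n/2\}$. Then $P_{\theta_0}(E_\lambda^c)\le C\lambda^{-q}$. For $q>p$, and integrating only over $\theta_0+r_nu\in\Theta$,
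\[
E_{\theta_0}\Big[1_{E_\lambda}\int_{|u|>\lambda}\mathcal L(u)\,du\Big]=\int_{|u|>\lambda}P_{\theta_0+r_nu}(E_\lambda)\,du\le C\int_{|u|>\lambda}|u|^{-q}\,du .
\]
This tends to zero as $\lambda\to\infty$. The corresponding tail of $\mathcal L_0$ is negligible because $F_\infty$ is nonsingular. With (\ref{local}) and the assumptions on $\pi$, we obtain
\[
\int|\mathcal L(u)\pi(\theta_0+r_nu)-\mathcal L_0(u)\pi(\theta_0)|\,du\to0\quad\text{in probability.}
\]
Since $\int\mathcal L_0$ is bounded away from zero, normalizing both functions proves the theorem.
\end{proof}

\end{document}
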